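\documentclass[a4paper,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\FN}{\mathbf{FN}}

\begin{document}

\title[Finite relatedness of nilpotent monoids]{A short proof that not all nilpotent monoids are finitely related}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steindl found a $5$-nilpotent monoid that is not finitely related and proved that there is no finite $4$-nilpotent example.
We give short, self-contained proofs of both results.
For the first, we take the pointwise majority of the cyclic shifts of a single word and apply the definition of finite relatedness.
For the second, we show that it is enough to match a function with a word on pairs of variables.
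This also handles free nilpotent monoids and gives the exact degree in both cases.
\end{abstract}

\maketitle

\section{Introduction}

The term functions of a finite algebra can always be recognized by the relations they preserve~\cite{Sze86}.
A basic question in universal algebra is when finitely many relations are enough.
In congruence modular varieties the answer is known, by work of Aichinger, Mayr, and McKenzie~\cite{AMM14} and Barto~\cite{Bar18}.
For semigroups, both outcomes already occur among nilpotent monoids.

A \emph{term} for a semigroup $\alg S$ is a nonempty word in variables $x_1,\dots,x_n$.
Evaluating it gives a \emph{term function} $S^n\to S$.
A function $f\colon S^n\to S$ \emph{preserves} a relation $R\subseteq S^m$ if applying $f$ coordinatewise to any $n$ members of $R$ gives a member of $R$.
We call $\alg S$ \emph{finitely related} if there is a finite set of relations such that a function preserves them all exactly when it is a term function.

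Davey, Jackson, Pitkethly, and Szab\'o~\cite{DJPS11} established this property for finite commutative semigroups and finite nilpotent semigroups.
Mayr~\cite{May13} added the finite $3$-nilpotent monoids and showed that the property fails for the $6$-element Brandt monoid.
Steindl~\cite{Ste22} then located the boundary for nilpotent monoids between $4$ and $5$.
For his counterexample he defines functions of arbitrarily large arity, constructs a term for each identification of two arguments, and verifies these terms by cases.
Glasson~\cite{Gla24} recognized the terms as chain words, which had been used earlier in the study of monoid varieties, and obtained many further examples.
Sapir~\cite{Sap25} turned Glasson's method into a general sufficient condition.
Both again construct a term for each pair of variables, and then check consistency conditions between these terms.

We consider two questions about these results.
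\begin{itemize}
\item Can the counterexample be verified from the definition, without identifying any arguments?
\item Can the $4$-nilpotent monoids be treated without distinguishing cases according to their identities of length $3$?
\end{itemize}

\section{Results}

Let $f\colon S^n\to S$ and $i<j$.
The \emph{identification minor} $f_{ij}\colon S^n\to S$ first overwrites the $i$-th entry of a tuple by its $j$-th entry and then applies $f$.
As in~\cite{Ste22}, $f$ has \emph{IMT} if all $f_{ij}$ are term functions.
The \emph{degree} of $\alg S$ is the least $k\ge1$ such that all functions with IMT of arity greater than $k$ are term functions.
The following is one direction of a standard criterion.
We need it only for the positive results.

\begin{lma}[{\cite{RS83}, \cite[Theorem~2.9]{DJPS11}}]\label{lma:degree}
A finite semigroup of finite degree is finitely related.
\end{lma}

A semigroup is \emph{$d$-nilpotent} if it has a zero and every product of $d$ elements is $0$.
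Adjoining a new identity to such a semigroup $\alg N$ gives the \emph{$d$-nilpotent monoid} $\alg N^1$.
The free $d$-nilpotent semigroup $\FN_d A$ consists of $0$ and the nonempty words over $A$ of length less than $d$.
Its product is concatenation, with longer words replaced by $0$.

The next two theorems are proved in~\cite[Theorems~2.3 and~2.4]{Ste22} with the upper bound $|S|+1$ for the degree.
Since $|S|\ge2$, our statements imply that bound.

\begin{thm}\label{thm:four}
If $\alg S$ is a finite $4$-nilpotent monoid, then $\alg S$ is finitely related and its degree equals $\max(|S|,3)$.
\end{thm}

\begin{thm}\label{thm:free}
The same conclusion holds for $\alg S=(\FN_d A)^1$, for every $d\ge1$ and every nonempty finite set $A$.
\end{thm}

Our main concern is the counterexample.

\begin{thm}[{\cite[Theorem~2.5]{Ste22}}]\label{thm:five}
Let $\theta$ be the congruence on $\FN_5\{a,b\}$ that identifies $abab$ with $baba$ and $aabb$ with $bbaa$, and nothing else.
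The monoid $\alg S=(\FN_5\{a,b\}/\theta)^1$ is not finitely related.
\end{thm}

Both questions have a positive answer.
For Theorem~\ref{thm:five} we shift the $n$ variables of a chain word cyclically.
At every tuple, at least $n-1$ of the resulting $n$ words take the same value.
On any $n-1$ tuples, their majority function therefore coincides with one of them.
So relations of arity less than $n$ cannot tell it from a term function.

This function turns out to be the one used by Steindl, and shifted chain words also appear in~\cite{Gla24,Sap25}.
Preserving relations by interpolation is a standard device of clone theory~\cite{Sze86}.
Our contribution is the observation that the shifts are almost unanimous.
It replaces the criterion in terms of minors, the construction of terms for the minors, and their verification.
The argument that the function is not a term function is a variant of Steindl's.
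It is the classical reason why a cycle of length at least $4$ is not an interval graph~\cite{LB62}.

For Theorems~\ref{thm:four} and~\ref{thm:free} we keep the plan of~\cite{Ste22}, which is to assemble a term from restrictions to a few variables.
The ordering of the linear variables and the use of a variable of largest exponent also come from there.
Two steps are different.
Lemma~\ref{lma:local} removes the need to count occurrences in the minors or to know which arguments they depend on.
A substitution of blocks of variables replaces the case analysis for $4$-nilpotent monoids.

\section{Proofs}

The proof of Theorem~\ref{thm:five}, at the end of this section, needs only the notation in the next paragraph.

Let $\alg S$ be a monoid.
The \emph{support} of $c\in S^n$ is $\{i\mid c_i\ne1\}$.
We allow the empty word, which has value $1$.
We write $u(c)$ for the value of a word $u$ at $c$, and $u\approx v$ if $u$ and $v$ are \emph{equivalent}, that is, induce the same function.
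For a set $I$ of indices, $u[I]$ is the word left after deleting all $x_i$ with $i\notin I$.
We abbreviate $u[\{i\}]$ and $u[\{i,j\}]$ by $u[i]$ and $u[i,j]$.
If $I$ contains the support of $c$, then $u(c)=u[I](c)$.

\begin{proof}[Proof of Lemma~\ref{lma:degree}]
Let $k$ be the degree and let $R\subseteq S^{S^k}$ be the set of $k$-ary term functions.
All term functions preserve $R$.
Conversely, let an $n$-ary $f$ preserve $R$.
If $n\le k$, applying $f$ to the first $n$ projections shows that $f$ is a term function.
If $n>k$, each $f_{ij}$ can be viewed as an $(n-1)$-ary function preserving $R$.
By induction $f$ has IMT, and so it is a term function.
\end{proof}

Two functions or words \emph{agree on $I$} if they have the same value at each tuple whose support lies in $I$.
We write $f\equiv_k g$ if $f$ and $g$ agree on all sets of size at most $k$.
We call $\alg S$ \emph{$k$-determined} if $u\equiv_k v$ implies $u\approx v$ for all words $u,v$.

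Given $f\colon S^n\to S$, a \emph{local word} for $I$ is a word over $\{x_i\mid i\in I\}$ that agrees with $f$ on $I$.
Any two local words for $I$ are equivalent.
If $u$ is local for $I$ and $J\subseteq I$, then $u[J]$ is local for $J$.
When $f$ has IMT, every set $I$ of size at most $n-2$ has a local word: take $u[I]$, where $u$ induces $f_{ij}$ for some $i<j$ outside $I$.

\begin{lma}\label{lma:local}
Let $\alg S$ be a finite $k$-determined nilpotent monoid, let $n>\max(|S|,k+2)$, and let $f\colon S^n\to S$ have IMT.
If $f\equiv_k t$ for some word $t$, then $f$ is a term function.
\end{lma}

\begin{proof}
Every set $I$ of size $k+1$ has a local word $u$.
Since $u\equiv_k t[I]$, we have $u\approx t[I]$.
Thus $f\equiv_{k+1}t$.
Overwriting one entry of a tuple adds at most one element to its support, so $f_{ij}\equiv_k t_{ij}$ for all $i<j$.
Both minors are induced by words, and hence $f_{ij}=t_{ij}$.
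Each $c\in S^n$ has two equal entries $c_i=c_j$, and therefore
\[
f(c)=f_{ij}(c)=t_{ij}(c)=t(c).
\]
Finally, $t$ is nonempty since $f(0,\dots,0)=f_{12}(0,\dots,0)=0$.
\end{proof}

A commutative monoid is $1$-determined, because $u\approx u[1]\dotsm u[n]$.
Applying Lemma~\ref{lma:local} to a product of local words for $\{1\},\dots,\{n\}$, we see that a finite commutative nilpotent monoid has degree at most $\max(|S|,3)$; compare~\cite[Theorem~3.6]{DJPS11}.

\begin{lma}\label{lma:lower}
Every finite nilpotent monoid $\alg S$ has degree at least $\max(|S|,3)$.
\end{lma}

\begin{proof}
If $S=\{0,1\}$, the ternary majority function has IMT and is not a product of variables.
Let $n=|S|\ge3$.
Put $f(c)=1$ if the entries of $c\in S^n$ are distinct, and $f(c)=c_1\dotsm c_n$ otherwise.
Then $f$ has IMT.
The tuples with one entry $0$ and all others $1$ show that a term inducing $f$ must contain every variable.
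Such a term has value $0$ at tuples with distinct entries, so it does not induce $f$.
\end{proof}

For Theorems~\ref{thm:four} and~\ref{thm:free} we may thus assume that $\alg S$ is noncommutative, and it remains to show that its degree is at most $|S|$.
We use two observations about a $d$-nilpotent monoid.
Equivalent words contain the same variables, as we see by substituting $0$ and $1$.
Moreover,
\begin{equation}\label{eq:long}
\text{two words over $\{x_i,x_j\}$ of length at least $d$ that agree on $\{i\}$ and on $\{j\}$ are equivalent.}
\end{equation}
Indeed, both words have value $0$ unless one of the two arguments is $1$.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
By noncommutativity, $|A|\ge2$, $d\ge3$, and $|S|\ge8$.
Substituting two distinct letters of $A$ shows that
\begin{equation}\label{eq:short}
\text{a word of length less than $d$ in at most two variables is equivalent only to itself.}
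\end{equation}
Let $u\equiv_2v$ and let $c$ have support $I$.
If $u[I]$ and $v[I]$ both have length at least $d$, then $u(c)=0=v(c)$.
Otherwise $u[i,j]=v[i,j]$ for all $i,j\in I$ by~\eqref{eq:short}.
These words record the number of occurrences of each variable and the order of any two occurrences, so $u[I]=v[I]$.
Thus $\alg S$ is $2$-determined.

Let $n>|S|$ and let $f\colon S^n\to S$ have IMT.
Choose $e_i\in\{0,\dots,d\}$ such that $x_i^{e_i}$ is local for $\{i\}$, and renumber so that $e_1\le\dots\le e_n$.
Starting from the empty word, we insert $e_m$ copies of $x_m$ for $m=1,\dots,n$ in turn.
Suppose that the word $s$ obtained before step $m$ agrees with $f$ on all $\{i,j\}$ with $i,j<m$.

Let $I=\{i<m\mid e_i+e_m<d\}$.
For $i\in I$, the local word $h_i$ for $\{i,m\}$ has $e_i$ occurrences of $x_i$ and $e_m$ of $x_m$, and it is unique, all by~\eqref{eq:short}.
Label each occurrence of $x_i$ in $s$ with the number of copies of $x_m$ before the corresponding occurrence in $h_i$.
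We claim that the labels do not decrease from left to right.
Let $i,j\in I$ and let $u$ be local for $\{i,j,m\}$.
Since $e_i+e_j\le e_i+e_m<d$, we have
\[
u[i,j]=s[i,j],\qquad u[i,m]=h_i,\qquad u[j,m]=h_j.
\]
So the occurrences of $x_i$ and $x_j$ have the same order in $u$ as in $s$, and their labels count the preceding copies of $x_m$ in $u$.
This proves the claim.

We can therefore insert $e_m$ copies of $x_m$ into $s$ so that the new word restricts to $h_i$ for each $i\in I$.
For the other $i<m$, it agrees with $f$ on $\{i,m\}$ by~\eqref{eq:long}, since a local word for $\{i,m\}$ has length at least $e_i+e_m\ge d$.
After step $n$ we have a word $t\equiv_2f$, and Lemma~\ref{lma:local} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $d$ be least such that $N=S\setminus\{1\}$ is $d$-nilpotent.
By noncommutativity, $d\in\{3,4\}$ and the generating set $N\setminus N^2$ of $N$ has at least two elements.
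The chain $N\supset N^2\supset\dots\supset N^d=\{0\}$ is strict, so $|S|\ge d+2\ge5$.

A variable is \emph{linear} in a word if it occurs exactly once.
In $\alg S$ we have $xy\not\approx yx$, and $x\not\approx x^e$ for $e\ne1$.
Hence
\begin{equation}\label{eq:linear}
\begin{gathered}
\text{if $u\equiv_2v$, then $u$ and $v$ have the same variables,}\\
\text{and the same linear variables in the same order.}
\end{gathered}
\end{equation}
Let $u\equiv_2v$ and let $c$ have support $I$.
If $u[I]$ and $v[I]$ contain at most two variables, they are equivalent.
If they contain at least three, then by~\eqref{eq:linear} they are equal or both have length at least $4$.
In each case $u(c)=v(c)$.
Thus $\alg S$ is $2$-determined.

Let $n>|S|$ and let $f\colon S^n\to S$ have IMT.
All sets of size at most $d+1$ have local words.
By Lemma~\ref{lma:local} it suffices to find a word $t\equiv_2f$.

Call an index $i$ \emph{linear} if $x_i$ is local for $\{i\}$.
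By~\eqref{eq:linear}, the variables with linear indices $i$ and $j$ occur once each, and in a fixed order, in all local words for sets containing $i$ and $j$.
This order is transitive because any three indices have a local word.
Renumber so that the linear indices are $1,\dots,r$ in this order, where $r\ge0$.

Fix $m>r$.
For $i\le r$, let $g_i(x,y)$ be the value of $f$ with $x$ in position $i$, $y$ in position $m$, and $1$ elsewhere.
Split $1,\dots,r$ into maximal intervals on which $i\mapsto g_i$ is constant, and call them \emph{blocks}.
We claim that
\begin{equation}\label{eq:blocks}
\text{there are fewer than $d$ blocks.}
\end{equation}
Otherwise pick $i_1<\dots<i_d$ from $d$ consecutive blocks, and let $u$ be local for $\{i_1,\dots,i_d,m\}$.
For $\nu<d$ we have $g_{i_\nu}\ne g_{i_{\nu+1}}$, so $x_m$ occurs between $x_{i_\nu}$ and $x_{i_{\nu+1}}$ in $u$.
Thus $x_m$ occurs $e\ge d-1$ times in $u$.
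But then $xy^e$ induces all of $g_{i_1},\dots,g_{i_d}$ by~\eqref{eq:long}.
This contradiction proves~\eqref{eq:blocks}.

Choose one index from each block.
By~\eqref{eq:blocks} there is a local word for these indices together with $m$.
In it, replace the variable chosen from each block by the product of all variables of that block, in increasing order.
The result $v_m$ is $x_1\dotsm x_r$ with some copies of $x_m$ inserted.
It agrees with $f$ on $\{m\}$.
It also agrees with $f$ on $\{i,m\}$ for every $i\le r$, because $g_i$ depends only on the block of $i$.

Now make these insertions into $x_1\dotsm x_r$ for all $m>r$ at once, in any order within each gap.
The resulting word $t$ satisfies $t[\{1,\dots,r,m\}]=v_m$ for each $m>r$.
So it agrees with $f$ on all singletons and on all pairs that contain a linear index.
Finally, let $r<\ell<m$ and let $u$ be local for $\{\ell,m\}$.
The words $u$ and $t[\ell,m]$ agree with $f$ on $\{\ell\}$ and on $\{m\}$.
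Thus they have the same variables, none of them linear.
If $x_\ell$ or $x_m$ is absent, they are equivalent by agreement on the other singleton.
Otherwise both have length at least $4$, and they are equivalent by~\eqref{eq:long}.
Hence $t\equiv_2f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
The identity $x^2y^2\approx y^2x^2$ holds in $\alg S$.
This is clear if an argument is $1$ or both arguments are letters, and otherwise both sides are $0$.

Let $n\ge4$ and consider the chain word
\[
w=x_1\,(x_2x_1)(x_3x_2)\dotsm(x_nx_{n-1})\,x_n.
\]
For $i<j$, the word $w[i,j]$ is $(x_ix_j)^2$ if $j=i+1$, and $x_i^2x_j^2$ otherwise.
From now on read indices modulo $n$.
For $k=1,\dots,n$, obtain $w_k$ from $w$ by adding $k$ to every index.
Each variable occurs twice in $w_k$, and for $c\in S^n$ we have the following.
\begin{itemize}
\item If the support of $c$ has at least three elements, then $w_k(c)=0$ for all $k$.
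\item If it is of the form $\{i,i+1\}$, then $w_k(c)=(c_ic_{i+1})^2$ for all $k\ne i$.
\item Otherwise $w_k(c)=c_1^2\dotsm c_n^2$ for all $k$.
\end{itemize}
So at least $n-1$ of the values $w_1(c),\dots,w_n(c)$ coincide.
Let $f(c)$ be this majority value.

We claim that
\begin{equation}\label{eq:preserve}
\text{if $m<n$ and all term functions preserve $R\subseteq S^m$, then $f$ preserves $R$.}
\end{equation}
Let $r_1,\dots,r_n\in R$.
To compute $f(r_1,\dots,r_n)$ we evaluate $f$ at $m$ tuples, and at each of them at most one $w_k$ differs from $f$.
As $m<n$, some $w_k$ equals $f$ at all of them.
Then $f(r_1,\dots,r_n)=w_k(r_1,\dots,r_n)\in R$, which proves~\eqref{eq:preserve}.

Next we claim that
\begin{equation}\label{eq:nonterm}
\text{no term induces $f$.}
\end{equation}
Suppose $t$ does.
For $i\ne j$, substitute $a$ for $x_i$, $b$ for $x_j$, and $1$ for the other variables.
By the definition of $\theta$,
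\[
t[i,j]\in
\begin{cases}
\{x_ix_jx_ix_j,\ x_jx_ix_jx_i\}&\text{if } j=i\pm1,\\
\{x_ix_ix_jx_j,\ x_jx_jx_ix_i\}&\text{otherwise.}
\end{cases}
\]
Let $p$ be the longest prefix of $t$ without a repeated variable.
It is followed by the second occurrence of some $x_i$.
Both $x_{i-1}$ and $x_{i+1}$ occur between the two copies of $x_i$, so each occurs exactly once in $p$.
Hence $t[i-1,i+1]$ begins with two distinct variables.
Since $n\ge4$, the second line of the display says that it begins with a square.
This proves~\eqref{eq:nonterm}.

Given finitely many relations preserved by all term functions, choose $n\ge4$ larger than their arities.
By~\eqref{eq:preserve} and~\eqref{eq:nonterm}, $f$ preserves them all without being a term function.
Thus $\alg S$ is not finitely related.
\end{proof}

\end{document}
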